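\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gener}{\mathcal{A}}
\newcommand{\rem}{\mathcal{R}}
\newcommand{\loc}{\mathcal{L}}
\newcommand{\meas}{\mathscr{M}}
\newcommand{\core}{\mathscr{D}}
\newcommand{\ban}{\mathscr{X}}
\newcommand{\filt}{\mathscr{F}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

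\begin{document}

\title[Poisson representation in arbitrary open sets]{Poisson representation of bounded harmonic functions in arbitrary open sets for isotropic L\'evy processes and subordinate Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an isotropic L\'evy process in $\R^d$, $d \ge 2$, has no Gaussian component if and only if, in every open set, every bounded harmonic function is a Poisson integral. No regularity of the L\'evy measure or of the set is required, and the Harnack inequality may fail. We obtain the same representation for all non-degenerate symmetric stable processes of index less than two, and for an arbitrary Feller process time-changed by a driftless subordinator with monotone L\'evy density. For all these processes we prove that continuous exit distributions from disjoint sets are mutually singular, and we establish a zero--one law at exit times.

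The main analytic step is an estimate of independent interest: in every $L^p$ norm, including $p = 1$ and $p = \infty$, the generator of a pure-jump isotropic L\'evy process dominates all of its truncations, with a constant that depends only on the dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:i}

This article is concerned with the representation of harmonic functions of jump processes in arbitrary open sets. The subject was initiated for isotropic stable processes in~\cite{BKK08}, extended to classes of Markov processes in~\cite{JK,KSV}, and developed for isotropic unimodal L\'evy processes by Grzywny and Kwa\'snicki in~\cite{GK}. These works show that a jump process, unlike the Brownian motion in a slit disc, does not distinguish between different sides of a boundary point. All of them rest on the boundary Harnack inequality (see~\cite{BKK}), and so they need a positive and fairly regular jump density.

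We show that for bounded harmonic functions the phenomenon does not depend on Harnack inequalities at all. Our main results are: a necessary and sufficient condition for the Poisson representation in the class of isotropic L\'evy processes; the same representation for singular anisotropic processes and for subordinate Feller processes; a zero--one law at exit times; and a description of the domain of an isotropic L\'evy generator.

Let $X_t$ be a conservative Feller process. For a Borel set $W$ we write $\tau_W = \inf\{t \ge 0 : X_t \notin W\}$. A bounded function $f$ on the state space is \emph{harmonic} in an open set $D$ if $f(x) = \ex^x f(X(\tau_{D'}))$ whenever $x \in D'$ and $D'$ is an open set with compact closure in $D$. We say that the process \emph{creeps} out of $W$ on the event $C_W$ below, and we define the \emph{creeping measure} for an initial law $\mu$ by
\begin{equation*}
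\begin{gathered}
 C_W = \{0 < \tau_W < \infty, \; X(\tau_W-) = X(\tau_W)\} , \\
 \omega_W^\mu(F) = \pr^\mu(C_W \cap \{X(\tau_W) \in F\}) .
\end{gathered}
\end{equation*}
This is the part of the exit distribution that the Ikeda--Watanabe formula does not describe. A L\'evy process is \emph{isotropic} if its law is invariant under orthogonal transformations. An isotropic process is \emph{unimodal} if its L\'evy measure has a radially non-increasing density.

\begin{thm}\label{thm:iso}
Let $X_t$ be an isotropic L\'evy process in $\R^d$ which is not a compound Poisson process. If $d = 1$, suppose in addition that $X_t$ is unimodal. The following conditions are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{it:a} $X_t$ has no Gaussian component.
\item\label{it:b} For every open set $D$ and every bounded function $f$ which is harmonic in $D$, there are a constant $\gamma$ and a bounded function $\varphi$ on $\R^d \setminus D$, equal to $f$ outside a subset of $\partial D$ of zero Lebesgue measure, such that
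\begin{equation}\label{eq:poisson}
 f(x) = \ex^x\bigl(\varphi(X(\tau_D)) ; \, \tau_D < \infty\bigr) + \gamma \, \pr^x(\tau_D = \infty)
\end{equation}
for all $x \in D$.
\item\label{it:c} For all disjoint Borel sets $W_1, W_2$ and all initial laws $\mu_1, \mu_2$, the measures $\omega_{W_1}^{\mu_1}$ and $\omega_{W_2}^{\mu_2}$ are mutually singular.
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:iso}
\begin{enumerate}[label=(\alph*)]
\item For bounded $D$, formula~\eqref{eq:poisson} says that every bounded harmonic function becomes \emph{regular} harmonic after a modification on a null subset of the boundary. The function $\varphi$ is recovered as the limit of $f$ along the paths, so it is unique up to a set of zero harmonic measure.
\item The closest earlier result is the Martin representation that follows from Theorem~1.11 in~\cite{GK}. It applies to unimodal processes whose L\'evy density is positive, satisfies a continuity condition, and obeys a scaling condition with exponent $\alpha < 2$. In Theorem~\ref{thm:iso} the L\'evy measure may be compactly supported, lacunary or (if $d \ge 2$) singular, and the process may be asymptotically Brownian at small scales; see Examples~\ref{ex:irr} and~\ref{ex:gauss}.
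\item That a Gaussian component can destroy the existence of boundary limits was observed in Section~3 of~\cite{JK}. The substance of Theorem~\ref{thm:iso} is that for bounded harmonic functions there is no other obstruction.
\item If the process cannot creep out of a bounded set $D$, then~\eqref{eq:poisson} is elementary. At the opposite extreme, if $\R^d \setminus D$ has zero Lebesgue measure, then creeping is the only way to leave $D$.
\item A real L\'evy process that creeps both upwards and downwards has a Gaussian component; see~\cite{M73} and Section~VI.4 in~\cite{Ber}. Condition~\ref{it:c} is a version of this fact with two half-lines replaced by two arbitrary sets. It is also a non-local counterpart of the two-phase problem for harmonic measure. For the Brownian motion the common part of two harmonic measures is carried by a rectifiable set~\cite{AMTV}, and three harmonic measures have no common part~\cite{Ts}.
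\end{enumerate}
\end{remark}

Isotropy can be dropped if the order of the process is less than two.

\begin{thm}\label{thm:aniso}
Let $X_t$ be a symmetric L\'evy process in $\R^d$ whose characteristic exponent $\Psi(\xi)$ is comparable with $|\xi_1|^{\alpha_1} + \ldots + |\xi_d|^{\alpha_d}$ for $|\xi| \ge 1$, where $\alpha_1, \ldots, \alpha_d \in (0, 2)$. Then conditions~\ref{it:b} and~\ref{it:c} of Theorem~\ref{thm:iso} are satisfied.
\end{thm}

This includes every non-degenerate symmetric $\alpha$-stable process with $\alpha < 2$, regardless of its spectral measure. Our next theorem needs neither translation invariance nor any geometric structure of the state space.

\begin{thm}\label{thm:sub}
Let $Y_t$ be a conservative Feller process in a locally compact separable metric space $E$. Let $S_t$ be an independent subordinator with no drift, whose L\'evy measure is infinite and has a non-increasing density, and let $X_t = Y(S_t)$. Then condition~\ref{it:c} of Theorem~\ref{thm:iso} is satisfied.

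Furthermore, suppose that $D$ is open, $\pr^x(\tau_D < \infty) = 1$ for all $x$, and $f$ is bounded and harmonic in $D$. For every probability measure $\mu$ on $D$ there is a bounded function $\varphi$ on $E \setminus D$ such that
\begin{equation}\label{eq:poisson:sub}
 f(x) = \ex^x \varphi(X(\tau_D))
\end{equation}
for $\mu$-almost all $x$. If the transition probabilities of $X_t$ are absolutely continuous with respect to a fixed $\sigma$-finite measure, then $\varphi$ can be chosen so that~\eqref{eq:poisson:sub} holds for all $x \in D$.
\end{thm}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item The theorem applies to every fractional power of order $\alpha \in (0, 1)$ of every conservative Feller generator. No symmetry, duality, volume doubling or heat kernel bound is assumed. The subordinate diffusions treated in~\cite{BKK,JK} satisfy two-sided estimates of the jump kernel.
\item A positive drift of $S_t$ cannot be allowed: take the Brownian motion for $Y_t$ and apply Theorem~\ref{thm:iso}.
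\end{enumerate}
\end{remark}

The representation formulae are derived from a zero--one law. Let $\theta_t$ denote the shift operators. We call $Z$ a \emph{terminal variable} for $D$ if it is a real-valued Borel function of the killed path $(X_t : t < \tau_D)$, and $Z \circ \theta_t = Z$ whenever $t < \tau_D$. For example, the upper limit of $g(X_t)$ as $t \uparrow \tau_D$ is terminal for any bounded continuous function $g$ on $D$.

\begin{thm}\label{thm:01}
Let $X_t$ be as in Theorem~\ref{thm:iso} with no Gaussian component, or as in Theorem~\ref{thm:aniso}, or as in Theorem~\ref{thm:sub}. For every open set $D$, every terminal variable $Z$ and every initial law $\mu$, there is a Borel function $\varphi$ such that $Z = \varphi(X(\tau_D))$ holds $\pr^\mu$-almost surely on $C_D$.
\end{thm}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item Informally, the exit point determines the way in which it is approached. Zero--one laws of a similar kind, at the time of the minimum of a real-valued process, go back to Millar~\cite{M77}.
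\item Our results describe the boundary up to a set of zero harmonic measure. They do not identify the whole Martin boundary. In fact, the pointwise conclusions of Theorems~1.9 and~1.11 in~\cite{GK} are false in the present generality; see Example~\ref{ex:cyl}.
\item We do not know whether Theorem~\ref{thm:01} holds for every L\'evy process with no Gaussian component.
\end{enumerate}
\end{remark}

The role of the Harnack inequality is taken over by an estimate of truncated generators. For a L\'evy process with generator $\gener$ and L\'evy measure $\nu$, let
\begin{equation*}
 \gener_r f(x) = \int_{\{|z| \ge r\}} (f(x + z) - f(x)) \nu(dz) .
\end{equation*}

\begin{thm}\label{thm:gen}
Let $X_t$ be as in Theorem~\ref{thm:iso}, with no Gaussian component. Let $\ban$ be $C_0(\R^d)$ or $L^p(\R^d)$, $1 \le p < \infty$. A function $f \in \ban$ is in the domain of the generator $\gener$ on $\ban$ if and only if $\gener_r f$ converges in $\ban$ as $r \to 0^+$. In this case the limit is $\gener f$, and
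\begin{equation}\label{eq:gen}
 \|\gener_r f\|_{\ban} \le c(d) \|\gener f\|_{\ban}
\end{equation}
for all $r > 0$.
\end{thm}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item For $p = 2$ this is immediate from Plancherel's theorem. What we need are the endpoint spaces $L^1$ and $C_0$, on which Fourier multipliers of order zero are typically unbounded.
\item For the fractional Laplace operator the result is contained in~\cite{Kw}. Domains of fractional powers of generators were described by truncated integrals in~\cite{BBW}, and complete Bernstein functions of generators were studied, with a different truncation, in~\cite{Hi,Sch}. Writing a truncated operator as the full operator composed with a summability kernel is a classical idea in that theory. In our setting there is no formula for the kernel, and we estimate it scale by scale.
\end{enumerate}
\end{remark}

The remainder of the article is organised as follows. Section~\ref{sec:pre} fixes the notation and lists the known facts that we use. In Section~\ref{sec:est} we prove Theorem~\ref{thm:gen} and construct summability kernels for our three classes of processes; the essential estimate is Proposition~\ref{prop:main}. In Section~\ref{sec:creep} we show that these kernels move a creeping measure back into the set that the process has left (Lemma~\ref{lem:key}), and we deduce Theorems~\ref{thm:iso}, \ref{thm:aniso}, \ref{thm:sub} and~\ref{thm:01}. Examples are given in Section~\ref{sec:ex}, and Appendix~\ref{sec:app} contains a lemma on spherical measures.

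\section{Preliminary results}\label{sec:pre}

All sets and functions are Borel, and $B_r$ is the open ball of radius $r$ centred at the origin. A signed kernel $T$ acts on functions by $f \mapsto T f$ and on measures by $\mu \mapsto \mu T$. We write $\|\mu\|$ for the total variation norm, and $\|T\| = \sup_x \|T(x, \cdot)\|$. A finite signed measure $\kappa$ on $\R^d$ is identified with the operator $\kappa f(x) = \int f(x + z) \kappa(dz)$. Such operators commute with each other. The norm of $\kappa$ is at most $\|\kappa\|$ on $L^p$, and it is equal to $\|\kappa\|$ on $C_0$.

\subsection{Exit times}

Let $X_t$ be a conservative Feller process in $E$, realised on the space of c\`adl\`ag paths, with the usual filtration $\filt_t$ and transition kernels $P_t$. We write
\begin{equation*}
 U^q = \int_0^\infty e^{-q t} P_t \, dt , \qquad U = U^1 .
\end{equation*}
If $D$ is open, then, by quasi-left continuity, $\tau_D$ is almost surely equal to the first time $t$ when $X_t \notin D$ or $X_{t-} \notin D$. For open sets we always use this version, which is a Borel function of the path.

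Choose open sets $D_n$ with union $D$, such that $\overline{D}_n$ is a compact subset of $D_{n + 1}$, and let $\tau_n = \tau_{D_n}$. Then $\tau_n$ increases to $\tau_D$. Again by quasi-left continuity, almost surely on $\{0 < \tau_D < \infty\}$ exactly one of the following holds:
\begin{itemize}
\item the process jumps at $\tau_D$, and $\tau_n = \tau_D$ for all large $n$;
\item the event $C_D$ occurs, $X(\tau_D) \in \partial D$, and $\tau_n < \tau_D$ for all $n$.
\end{itemize}
In particular, the killed path, the event $C_D$ and the exit position are measurable with respect to the $\sigma$-algebra generated by all $\filt_{\tau_n}$.

We say that $\nu(x, dy)$ is a \emph{jump kernel} of $X_t$ if the L\'evy system formula
\begin{equation}\label{eq:levy}
 \ex^x \sum_{0 < t \le \tau} e^{-q t} \ind_F(X_t) \ind_{\{X_t \ne X_{t-}\}} = \ex^x \int_0^\tau e^{-q t} \nu(X_t, F \setminus \{X_t\}) dt
\end{equation}
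holds for all stopping times $\tau$, all sets $F$ and all $q > 0$. For a L\'evy process one can take $\nu(x, F) = \nu(F - x)$, where on the right $\nu$ is the L\'evy measure.

\subsection{Subordination}\label{sec:pre:sub}

Let $S_t$ be as in Theorem~\ref{thm:sub}, with L\'evy measure $\pi$. It is strictly increasing and, by Kesten's theorem, any given $s > 0$ is almost surely outside the closure of its range (Section~III.2 in~\cite{Ber}). Let $Q_s$ be the transition kernels of $Y_s$. For a finite signed measure $\kappa$ on $[0, \infty)$ we put $Q[\kappa] = \int Q_s \kappa(ds)$, so that
\begin{equation}\label{eq:phillips}
 Q[\kappa * \kappa'] = Q[\kappa] Q[\kappa'] , \qquad \|Q[\kappa]\| \le \|\kappa\| .
\end{equation}
The process $X_t = Y(S_t)$ is a conservative Feller process. The countably many jump times of $Y$ avoid the closed range of $S$, so $X$ can only jump when $S$ does. The compensation formula thus gives the well-known jump kernel $\int_0^\infty Q_s(x, dy) \pi(ds)$.

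\subsection{Known results}

We will use the following facts.
\begin{enumerate}[label={\rm(K\arabic*)}]
\item\label{k:pruitt} For a symmetric L\'evy process with no Gaussian component, Pruitt's estimate~\cite{Pr} gives $\ex^0 \tau_{B_r} \le c(d) r^2 / \int \min(|z|, r)^2 \nu(dz)$.
\item\label{k:avg} For an isotropic unimodal L\'evy process and $r > 0$, some probability mixture of the $\pr^0$-distributions of $X(\tau_{B_s})$, $s \in [0, r]$, has a radially non-increasing density which is constant on $B_r$ (Proposition~3.2 in~\cite{GK}).
\item\label{k:avg1} Let $p_s$, $s \in [0, r]$, be a vaguely continuous family of probability measures, such that $p_s$ is concentrated on $[s, \infty)$ and has a non-increasing density on $(s, \infty)$. Then some probability mixture of the measures $p_s$ has a density which is non-increasing on $[0, \infty)$ and constant on $[0, r]$ (Lemma~B.1 in~\cite{GK}, after scaling and normalisation).
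\item\label{k:ac} A L\'evy process has transition densities if its L\'evy measure is infinite and absolutely continuous (Theorem~27.7 in~\cite{Sa}), and also if it is isotropic, not compound Poisson, and $d \ge 2$ (see~\cite{Za}).
\item\label{k:creep} A real L\'evy process with non-zero Gaussian component, started in $(0, \infty)$, creeps out of this half-line with positive probability (see~\cite{M73} and Section~VI.4 in~\cite{Ber}).
\end{enumerate}

\section{Estimates of truncated generators}\label{sec:est}

\subsection{Smoothing at a given scale}

In this subsection and the next one we treat two cases at once. Either $X_t$ is as in Theorem~\ref{thm:gen}, and we set $k = 2$ and $\loc = \Delta / (2 d)$; or $X_t$ is the subordinator of Theorem~\ref{thm:sub}, and we set $d = k = 1$ and $\loc = d / dx$. The letter $c$ denotes constants that depend only on $d$. We define
\begin{equation*}
\begin{gathered}
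 a(r) = \int_{B_r} |z|^k \nu(dz) , \qquad b(r) = \int_{B_r} |z|^{k + 1} \nu(dz) , \\
 L(r) = \nu(\R^d \setminus B_r) , \qquad m(r) = a(r) + r^k L(r) = \int_{\R^d} \min(|z|, r)^k \nu(dz) .
\end{gathered}
\end{equation*}
The function $m$ is positive and non-decreasing.

Fix a space $\ban$ as in Theorem~\ref{thm:gen}, with norm $\|\cdot\|$. Let $\core$ be the set of smooth functions whose derivatives of all orders belong to $\ban$. This set is dense, contained in the domain of $\gener$, and invariant under $\gener$ and under all finite measures. In particular, it is a core.

Let $\rem_r = \gener - \gener_r$ be the part of the generator that corresponds to jumps smaller than $r$. By Taylor's formula, for $f \in \core$,
\begin{equation}\label{eq:taylor}
 \|\rem_r f\| \le c \, a(r) \|\nabla^k f\| , \qquad \|\rem_r f - a(r) \loc f\| \le c \, b(r) \|\nabla^{k + 1} f\| .
\end{equation}
For $k = 2$ the second inequality uses isotropy: the matrix of second moments of $\nu$ on $B_r$ is $a(r) / d$ times the identity.

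\begin{lem}\label{lem:smooth}
For every $r > 0$ there are a non-negative measure $V$ and a probability measure $\rho$ such that for all $f \in \core$ and $j = 1, 2, 3$,
\begin{equation}\label{eq:smooth}
 \gener V f = \rho f - f , \qquad \|V\| \le \frac{c \, r^k}{m(r)} \, , \qquad \|\nabla^j \rho f\| \le \frac{c}{r^j} \, \|f\| .
\end{equation}
\end{lem}

\begin{proof}
Call a pair $(V, \rho)$ admissible if the first two conditions in~\eqref{eq:smooth} hold. For $s \in [0, r]$, let $G_s$ be the mean occupation measure up to $\tau_{B_s}$, and let $p_s$ be the distribution of $X(\tau_{B_s})$, both under $\pr^0$. (Thus $G_0 = 0$ and $p_0 = \delta_0$.) By Dynkin's formula, $\gener G_s f = p_s f - f$. Moreover,
\begin{equation*}
 \|G_s\| \le \ex^0 \tau_{B_r} \le c \, r^k / m(r) .
\end{equation*}
For $k = 2$ this is~\ref{k:pruitt}. For $k = 1$ it follows from
\begin{equation*}
 m(r) \, \ex^0 \tau_{B_r} = \ex^0 \sum_{t \le \tau_{B_r}} \min(X_t - X_{t-}, r) \le 2 r .
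\end{equation*}
Hence the pairs $(G_s, p_s)$ and their probability mixtures are admissible. If $(V, \rho)$ and $(V', \rho')$ are admissible, then so is $(V + \rho * V', \rho * \rho')$, with the sum of the two constants. It is therefore enough to find an admissible pair for which the distributional gradient of $\rho$ is a measure of norm at most $c / r$. The third convolution power of this $\rho$ then has all the required properties.

If $d \ge 2$, then $p_r$ is a mixture of uniform distributions on spheres of radii at least $r$. By Lemma~\ref{lem:spheres}, we can take $\rho = p_r^{*6}$.

If $d = 1$ and $k = 2$, we take the mixture given by~\ref{k:avg}. Its density is unimodal and bounded by $1 / r$, so the derivative has norm at most $2 / r$.

If $k = 1$, we use~\ref{k:avg1} in the same way, and it remains to check its assumptions. By~\eqref{eq:levy}, on $(s, \infty)$ the measure $p_s$ coincides with $G_s * \nu$, which has a non-increasing density there. Since a fixed $s > 0$ is almost surely outside the closed range, the map $s \mapsto X(\tau_{B_s})$ is almost surely continuous at $s$. It is also continuous at $0$, because the paths are strictly increasing and right-continuous. Thus $p_s$ is vaguely continuous in $s$.
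\end{proof}

\subsection{Summation over scales}

\begin{prop}\label{prop:main}
Let $X_t$ be as in Theorem~\ref{thm:gen}, or let it be a subordinator as in Theorem~\ref{thm:sub}. Then $\|\rem_r f\| \le c(d) \|\gener f\|$ for all $f \in \core$ and $r > 0$.
\end{prop}

\begin{proof}
We will recover $f$ from $\gener f$ one dyadic scale at a time. At each scale above $r$, the operator $\rem_r$ is approximated by a multiple of $\gener$. The multiples are monotone, which allows for summation by parts, and the errors are dominated by a telescoping series.

\emph{Step 1.}
Let $r_j = 2^j r$ for $j \ge 0$, and let $V_j$, $\rho_j$ be given by Lemma~\ref{lem:smooth} for the radius $r_j$. Define
\begin{equation*}
 \eta_0 = \delta_0 , \qquad \eta_{j + 1} = \eta_j * \rho_j , \qquad \beta_j = \frac{a(r)}{m(r_j)} \, .
\end{equation*}
The sequence $\beta_j$ is non-increasing, with values in $[0, 1]$. We have $\gener \eta_j V_j = \eta_{j + 1} - \eta_j$ on $\core$. For $j \ge 1$ the measure $\eta_j$ contains the factor $\rho_{j - 1}$, and so
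\begin{equation}\label{eq:eta}
 \|\nabla^i \eta_j h\| \le c \, r_j^{-i} \|h\| \qquad (h \in \core, \; i = 1, 2, 3) .
\end{equation}
Write $g = \gener f$. Then $f = \eta_N f - \sum_{j < N} \eta_j V_j g$, and therefore
\begin{equation}\label{eq:decomp}
\begin{aligned}
 \rem_r f & = \rem_r \eta_N f - \rem_r V_0 g - \sum_{j = 1}^{N - 1} \beta_j (\eta_{j + 1} - \eta_j) g \\
 & \qquad - \sum_{j = 1}^{N - 1} (\rem_r - \beta_j \gener) \eta_j V_j g .
\end{aligned}
\end{equation}

\emph{Step 2.}
The first term in~\eqref{eq:decomp} tends to zero as $N \to \infty$, by~\eqref{eq:taylor} and~\eqref{eq:eta}. For the second one, we have $\rem_r V_0 = \rho_0 - \delta_0 - \gener_r V_0$, and so
\begin{equation*}
 \|\rem_r V_0 g\| \le (2 + 2 L(r) \|V_0\|) \|g\| \le c \|g\| .
\end{equation*}
The third one has norm at most $2 \beta_1 \|g\| \le 2 \|g\|$, because
\begin{equation*}
 \sum_{j = 1}^{N - 1} \beta_j (\eta_{j + 1} - \eta_j) = \beta_{N - 1} \eta_N - \beta_1 \eta_1 + \sum_{j = 2}^{N - 1} (\beta_{j - 1} - \beta_j) \eta_j .
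\end{equation*}

\emph{Step 3.}
Since $a(r) = \beta_j a(r_j) + \beta_j r_j^k L(r_j)$, we have
\begin{equation*}
 \rem_r - \beta_j \gener = (\rem_r - a(r) \loc) - \beta_j (\rem_{r_j} - a(r_j) \loc) + \beta_j r_j^k L(r_j) \loc - \beta_j \gener_{r_j} .
\end{equation*}
We apply~\eqref{eq:taylor}, \eqref{eq:eta} and the bound for $\|V_j\|$. With $e(s) = b(s) / s + s^k L(s)$, we obtain
\begin{equation}\label{eq:error}
\begin{aligned}
 \|(\rem_r - \beta_j \gener) \eta_j V_j g\| & \le c \, \biggl( \frac{b(r) + \beta_j b(r_j)}{r_j^{k + 1}} + \beta_j L(r_j) \biggr) \frac{r_j^k}{m(r_j)} \, \|g\| \\
 & \le c \, \biggl( 2^{-j} + a(r) \, \frac{e(r_j)}{m(r_j)^2} \biggr) \|g\| .
\end{aligned}
\end{equation}
In the last step we used $b(r) \le r a(r) \le r m(r_j)$.

\emph{Step 4.}
In order to sum these bounds, we introduce a regularised version of $m$:
\begin{equation*}
 M(s) = \int_{\R^d} \biggl( \frac{s |z|}{s + |z|} \biggr)^{\! k} \nu(dz) .
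\end{equation*}
Clearly, $2^{-k} m(s) \le M(s) \le m(s)$ and $M(2 s) \le 2^k M(s)$. Furthermore,
\begin{equation*}
 \frac{2 s |z|}{2 s + |z|} - \frac{s |z|}{s + |z|} = \frac{s |z|^2}{(2 s + |z|)(s + |z|)} \ge \frac{\min(|z|, s)^2}{6 s} \, .
\end{equation*}
Since $u^k - v^k \ge (u - v) v^{k - 1}$ when $u \ge v > 0$, this gives $M(2 s) - M(s) \ge e(s) / 12$. Consequently,
\begin{equation*}
 \sum_{j = 1}^\infty \frac{e(r_j)}{m(r_j)^2} \le c \sum_{j = 1}^\infty \biggl( \frac{1}{M(r_j)} - \frac{1}{M(r_{j + 1})} \biggr) \le \frac{c}{m(r)} \, .
\end{equation*}
As $a(r) \le m(r)$, it follows from~\eqref{eq:error} that the last sum in~\eqref{eq:decomp} has norm at most $c \|g\|$. It remains to let $N \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
For $f \in \core$, estimate~\eqref{eq:gen} follows from Proposition~\ref{prop:main}, and $\gener_r f \to \gener f$ by~\eqref{eq:taylor}. Since $\core$ is a core and each $\gener_r$ is bounded, the estimate extends to the whole domain, and then so does the convergence.

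Conversely, suppose that $f \in \ban$ and $\gener_r f \to g$. Then
\begin{equation*}
 U g = \lim_{r \to 0^+} \gener_r U f = \gener U f = U f - f ,
\end{equation*}
and so $f = U(f - g)$ is in the domain.
\end{proof}

\subsection{Summability kernels}

Let $X_t$ again be a conservative Feller process in $E$. Denote by $\meas$ the linear space of finite signed measures which are absolutely continuous with respect to $\mu U$ for some finite measure $\mu \ge 0$. For a L\'evy process with transition densities, $\meas = L^1(\R^d)$.

Suppose that $\nu_n$ are bounded non-negative kernels which commute with $U$ and increase to a jump kernel $\nu$ of $X_t$. We define
\begin{equation*}
 \gener^{(n)} f = \nu_n f - (\nu_n 1) f , \qquad \Theta_n = U - U \gener^{(n)} .
\end{equation*}
These are signed kernels, and $\Theta_n 1 = 1$. We say that $X_t$ satisfies \emph{condition}~(T) if the kernels $\nu_n$ can be chosen in such a way that
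\begin{equation}\tag{T}
 \sup_n \|\Theta_n\| < \infty , \qquad \lim_{n \to \infty} \|g \Theta_n - g\| = 0 \quad \text{for every } g \in \meas .
\end{equation}

\begin{prop}\label{prop:T}
Each of the processes listed in Theorem~\ref{thm:01} satisfies condition~{\rm(T)}.
\end{prop}

\begin{proof}
\emph{Step 1: isotropic processes.}
Let $\nu_n$ be the restriction of the L\'evy measure to $\{|z| \ge 1 / n\}$. For $f \in \core$ we have $\Theta_n f - f = \rem_{1 / n} U f$. By Proposition~\ref{prop:main} with $\ban = C_0$,
\begin{equation*}
 \|\Theta_n f - f\|_\infty \le c \|\gener U f\|_\infty \le 2 c \|f\|_\infty ,
\end{equation*}
so the norms $\|\Theta_n\|$ are bounded. By~\eqref{eq:taylor} with $\ban = L^1$, we have $\Theta_n f \to f$ in $L^1$ for $f \in \core$, and hence for all $f \in L^1$. The action on measures differs from the action on functions only by a reflection, so~(T) follows from~\ref{k:ac}. The same argument applies to the subordinator $S_t$.

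\emph{Step 2: subordinate processes.}
Let $\pi_n$ be the restriction of $\pi$ to $[1 / n, \infty)$, and define measures on $[0, \infty)$ by
\begin{equation*}
 u = \int_0^\infty e^{-t} \pr(S_t \in \cdot) dt , \qquad \vartheta_n = u - u * (\pi_n - \|\pi_n\| \delta_0) .
\end{equation*}
With $\nu_n = Q[\pi_n]$ we have $U = Q[u]$ and $\Theta_n = Q[\vartheta_n]$. By~\eqref{eq:phillips} and Step~1, the kernels $\nu_n$ commute with $U$ and the norms $\|\Theta_n\|$ are bounded. For the same reason, $g \Theta_n \to g$ whenever $g = g_0 Q[\kappa]$ with $\kappa \in L^1(0, \infty)$ and $g_0$ a finite signed measure.

It remains to show that every $g \in \meas$ is a limit of such measures. Taking for $\kappa$ the uniform distribution on a short interval $(0, \eps)$, we see that it is sufficient to prove that
\begin{equation}\label{eq:cont}
 \lim_{s \to 0^+} \|g Q_s - g\| = 0 .
\end{equation}
This is true for $\lambda = \mu U = \mu Q[u]$, because $u \in L^1$ by~\ref{k:ac}. If $\chi$ is bounded and continuous, then
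\begin{equation*}
 \|(\chi \lambda) Q_s - \chi \lambda\| \le \iint |\chi(x) - \chi(y)| Q_s(x, dy) \lambda(dx) + \|\chi\|_\infty \|\lambda Q_s - \lambda\| ,
\end{equation*}
which tends to zero. Such functions $\chi$ are dense in $L^1(\lambda)$, and~\eqref{eq:cont} follows.

\emph{Step 3: anisotropic processes.}
Let $X_t$ be as in Theorem~\ref{thm:aniso}. In this step the constants may depend on $X_t$. The assumption on $\Psi$ implies that there is no Gaussian component and that transition densities exist.

For $t \in (0, 1]$ let $I_t = \{z : |z_i| < t^{1 / \alpha_i} \text{ for all } i\}$, and let $\nu^t$ be the image of $t \nu$ under the map $(z_i) \mapsto (t^{-1 / \alpha_i} z_i)$. The corresponding exponents $\Psi^t$ are bounded for $|\xi| \le 1$ and comparable with $\sum_i |\xi_i|^{\alpha_i}$ for $|\xi| \ge 1$, uniformly in $t$. Integrating $\Psi^t$ over the unit ball, we find that $\int \min(|z|^2, 1) \nu^t(dz) \le c$. Thus,
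\begin{equation}\label{eq:box}
 \nu(\R^d \setminus I_t) \le \frac{c}{t} \, , \qquad \int_{I_t} z_i^2 \, \nu(dz) \le c \, t^{2 / \alpha_i - 1} .
\end{equation}
The rescaled distribution of $X_t$ has a convolution factor with Fourier transform $e^{-\Phi}$, where $\Phi(\xi) = \int_{I_1} (1 - \cos(\xi \cdot z)) \nu^t(dz)$. We have $\Phi \ge \Psi^t - c$, and every derivative of $\Phi$ of positive order is $O(1 + |\xi|)$, uniformly in $t$. These factors therefore form a bounded subset of the Schwartz class. Scaling back, we get, for all $t > 0$,
\begin{equation}\label{eq:box:grad}
 \|\partial_i \partial_j P_t f\|_\infty \le c \min(t, 1)^{-1 / \alpha_i - 1 / \alpha_j} \|f\|_\infty .
\end{equation}

Let $\eps = 1 / n$, let $\nu_n$ be the restriction of $\nu$ to $\R^d \setminus I_\eps$, and write $\rem = \gener - \gener^{(n)}$. For a smooth, compactly supported $f$ we have $\Theta_n f - f = \int_0^\infty e^{-t} \rem P_t f \, dt$. By symmetry, Taylor's formula, \eqref{eq:box} and~\eqref{eq:box:grad},
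\begin{equation*}
 \int_\eps^\infty e^{-t} \|\rem P_t f\|_\infty dt \le c \|f\|_\infty \sum_{i = 1}^d \eps^{2 / \alpha_i - 1} \int_\eps^\infty \frac{e^{-t} \, dt}{\min(t, 1)^{2 / \alpha_i}} \le c \|f\|_\infty ,
\end{equation*}
because $2 / \alpha_i > 1$. The integral over $(0, \eps)$ is equal to
\begin{equation*}
 e^{-\eps} P_\eps f - f + \int_0^\eps e^{-t} (P_t f - \gener^{(n)} P_t f) dt ,
\end{equation*}
and by~\eqref{eq:box} this is also bounded by $c \|f\|_\infty$. Hence the norms $\|\Theta_n\|$ are bounded. Convergence on $L^1$ follows as in Step~1.
\end{proof}

\section{Creeping and the Poisson representation}\label{sec:creep}

In the first two subsections $X_t$ is an arbitrary conservative Feller process which satisfies condition~(T).

\subsection{Creeping measures}

The measures $\omega \Theta_n$ have the same total mass as $\omega$. The following lemma states that if $\omega$ is a creeping measure for $W$, then in the limit all of this mass is found inside $W$.

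\begin{lem}\label{lem:key}
Let $W$ be a Borel set and $\mu$ an initial law. If a finite signed measure $\omega$ is absolutely continuous with respect to $\omega_W^\mu$, then for every $F \sub E \setminus W$,
\begin{equation}\label{eq:key}
 \lim_{n \to \infty} \omega \Theta_n(F) = 0 .
\end{equation}
\end{lem}

\begin{proof}
We write $\tau = \tau_W$.

\emph{Step 1.}
Let $g_0 \in \meas$ be non-negative and let $q \ge 1$. Define finite measures
\begin{equation*}
\begin{aligned}
 u(\cdot) & = \ex^{g_0} \int_0^\tau e^{-q t} \ind_{\{X_t \in \cdot\}} dt , \\
 \omega(\cdot) & = \ex^{g_0}(e^{-q \tau} ; \, C_W \cap \{X_\tau \in \cdot\}) , \\
 j(\cdot) & = \ex^{g_0}(e^{-q \tau} ; \, \{\tau < \infty, \, X_\tau \in \cdot\} \setminus C_W) .
\end{aligned}
\end{equation*}
We first prove~\eqref{eq:key} for this particular $\omega$.

The measure $j$ accounts for the paths with $\tau = 0$ and for those that jump at time $\tau$. Since $X_t \in W$ for $t < \tau$, the measure $u$ is concentrated on $W$, and~\eqref{eq:levy} implies that
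\begin{equation}\label{eq:j}
 j \le g_0 + u \nu , \quad \text{with equality on subsets of } E \setminus W .
\end{equation}
We have $u \le g_0 U$ and $u \nu_n \le (g_0 \nu_n) U$. Hence $u \nu$ is absolutely continuous with respect to $\mu' U$, where $\mu' = \sum_n c_n g_0 \nu_n$ and the numbers $c_n > 0$ are small enough for $\mu'$ to be finite. It follows that $u$ and $j$ belong to $\meas$, and so does
\begin{equation*}
 g = g_0 - j - (q - 1) u .
\end{equation*}
By the strong Markov property, $u = (g_0 - j - \omega) U^q$. The resolvent equation transforms this into $u = (g - \omega) U$, and therefore
\begin{equation*}
 u - u \gener^{(n)} = g \Theta_n - \omega \Theta_n .
\end{equation*}
We evaluate both sides on $F$. Since $u(F) = 0$, the left-hand side is equal to $-u \nu_n(F)$. By~\eqref{eq:j}, this converges to $g_0(F) - j(F) = g(F)$. By~(T), also $g \Theta_n(F)$ converges to $g(F)$. Thus $\omega \Theta_n(F) \to 0$.

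\emph{Step 2.}
Let $u_0$ and $\omega_0$ be defined as $u$ and $\omega$ above, but with $\mu$ in place of $g_0$ and with $q = 1$. Then $u_0 \le \mu U$, and $\omega_0$ is equivalent to $\omega_W^\mu$. Fix a bounded continuous function $\chi \ge 0$. For $p > 0$ we apply Step~1 with $g_0 = p \chi u_0 \in \meas$ and $q = 1 + p$, and we denote the resulting measure $\omega$ by $\omega_p$.

On $\{t < \tau\}$ we have $\tau \circ \theta_t = \tau - t$, and the shift affects neither $C_W$ nor $X_\tau$. By the Markov property,
\begin{equation*}
 \omega_p(\cdot) = \ex^\mu \biggl( e^{-\tau} \int_0^\tau p e^{-p (\tau - t)} \chi(X_t) dt ; \, C_W \cap \{X_\tau \in \cdot\} \biggr) .
\end{equation*}
On $C_W$ the inner integral converges boundedly to $\chi(X_{\tau-}) = \chi(X_\tau)$ as $p \to \infty$. Hence $\|\omega_p - \chi \omega_0\| \to 0$.

Since the norms $\|\Theta_n\|$ are bounded, the measures that satisfy~\eqref{eq:key} form a closed linear space. We have shown that this space contains $\chi \omega_0$. Linear combinations of the functions $\chi$ are dense in $L^1(\omega_0)$, and the lemma follows.
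\end{proof}

\begin{cor}\label{cor:singular}
Suppose that $X_t$ satisfies condition~{\rm(T)}. Then creeping measures of disjoint Borel sets are mutually singular. If $D$ is open, then $\omega_D^\mu$ is singular with respect to every measure in $\meas$.
\end{cor}

\begin{proof}
Suppose that $W_1$ and $W_2$ are disjoint, and let $\omega$ be the minimum of $\omega_{W_1}^{\mu_1}$ and $\omega_{W_2}^{\mu_2}$. Since $\Theta_n 1 = 1$,
\begin{equation*}
 \omega(E) = \omega \Theta_n(E \setminus W_1) + \omega \Theta_n(W_1) .
\end{equation*}
Both terms converge to zero, by Lemma~\ref{lem:key} applied to $W_1$ and to $W_2$, respectively. Hence $\omega = 0$.

Now let $\omega$ be the minimum of $\omega_D^\mu$ and $|g|$, where $g \in \meas$. Then $\omega \in \meas$ and $\omega$ is concentrated on $\partial D$. By~(T) and Lemma~\ref{lem:key}, $\omega(\partial D) = \lim_n \omega \Theta_n(\partial D) = 0$.
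\end{proof}

\subsection{Zero--one law}

\begin{proof}[Proof of Theorem~\ref{thm:01}]
By Proposition~\ref{prop:T}, condition~(T) is satisfied, and nothing else will be used. Fix $a \in \R$, and let
\begin{equation*}
 \Lambda = C_D \cap \{Z > a\} , \qquad h(x) = \pr^x(\Lambda) .
\end{equation*}
Let $M_t$ be the c\`adl\`ag version of the martingale $\pr^\mu(\Lambda \mid \filt_t)$. Since $Z$ is terminal, the strong Markov property gives $M_T = h(X_T)$ almost surely on $\{T < \tau_D\}$, for every stopping time $T$. By the optional section theorem, almost surely $M_t = h(X_t)$ for all $t < \tau_D$.

On $C_D$ the times $\tau_n$ converge to $\tau_D$ and are strictly smaller than $\tau_D$. Moreover, $M(\tau_n) \to \ind_\Lambda$ by the martingale convergence theorem. Since $M_t$ has left limits, we conclude that
\begin{equation}\label{eq:hlim}
 \lim_{t \uparrow \tau_D} h(X_t) = \ind_\Lambda \qquad \text{$\pr^\mu$-almost surely on } C_D .
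\end{equation}

Consider the disjoint sets $W_1 = \{x \in D : h(x) > 1/2\}$ and $W_2 = \{x \in D : h(x) < 1/2\}$. Let $\mu' = \sum_{i \ge 1} 2^{-i} \mu P_{t_i}$, where $t_i$ enumerates the positive rationals. By~\eqref{eq:hlim}, for almost every path in $\Lambda$ there is $i$ such that $t_i < \tau_D$ and $X_t \in W_1$ for all $t \in [t_i, \tau_D)$. The path shifted by $t_i$ then creeps out of $W_1$ at the point $X(\tau_D)$. Therefore the distribution of $X(\tau_D)$ on $\Lambda$ is absolutely continuous with respect to $\omega_{W_1}^{\mu'}$. In the same way, its distribution on $C_D \setminus \Lambda$ is absolutely continuous with respect to $\omega_{W_2}^{\mu'}$.

By Corollary~\ref{cor:singular}, these two distributions are mutually singular. Thus there is a set $N_a$ such that, almost surely on $C_D$, we have $Z > a$ if and only if $X(\tau_D) \in N_a$. We let $\varphi(y)$ be the supremum of rational numbers $a$ with $y \in N_a$, and we set $\varphi(y) = 0$ if this supremum is not finite.
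\end{proof}

\begin{prop}\label{prop:repr}
Suppose that $X_t$ satisfies condition~{\rm(T)}, $D$ is open, and the times $\tau_n$ are almost surely finite. Let $f$ be bounded and harmonic in $D$, and let $Z = \limsup_n f(X(\tau_n))$. Then $f(x) = \ex^x Z$ for $x \in D$.

Furthermore, let $\mu$ be a probability measure on $D$ and let $g \in \meas$. There is a bounded function $\varphi$ on $E \setminus D$, equal to $f$ outside a $|g|$-null subset of $\partial D$, such that
\begin{equation}\label{eq:Z}
 Z = \varphi(X(\tau_D)) \qquad \text{on } \{\tau_D < \infty\}
\end{equation}
$\pr^\mu$-almost surely. If for all $x \in D$ the restriction of $U(x, \cdot)$ to $D$ is absolutely continuous with respect to $\mu$, then~\eqref{eq:Z} holds $\pr^x$-almost surely for all $x \in D$.
\end{prop}

\begin{proof}
The sequence $f(X(\tau_n))$ is a bounded $\pr^x$-martingale with mean $f(x)$, which proves the first statement.

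On $C_D$, the variable $Z$ is equal to the terminal variable $Z \ind_{\{\tau_n < \tau_D \text{ for all } n\}}$. By the above proof of Theorem~\ref{thm:01}, it is almost surely equal there to $\varphi_0(X(\tau_D))$ for some bounded $\varphi_0$. On $\{\tau_D < \infty\} \setminus C_D$ we have $\tau_n = \tau_D$ for large $n$, and so $Z = f(X(\tau_D))$.

By~\eqref{eq:levy}, the distribution of $X(\tau_D)$ on the latter event is absolutely continuous with respect to $\mu U \nu$. As in Step~1 of the proof of Lemma~\ref{lem:key}, it therefore belongs to $\meas$. By Corollary~\ref{cor:singular}, $\omega_D^\mu$ is concentrated on a set $N \sub \partial D$ which is null both for this distribution and for $|g|$. We define $\varphi = \varphi_0$ on $N$ and $\varphi = f$ elsewhere, and~\eqref{eq:Z} follows.

Finally, let $\Gamma$ be the event that~\eqref{eq:Z} fails. It is not affected by the shift $\theta_t$ when $t < \tau_D$, and $\pr^y(\Gamma) = 0$ for $\mu$-almost all $y$. Under the additional assumption, for every $x \in D$,
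\begin{equation*}
 \int_0^\infty e^{-t} \pr^x(\Gamma \cap \{t < \tau_D\}) dt \le \int_D \pr^y(\Gamma) U(x, dy) = 0 .
\end{equation*}
Since $\tau_D > 0$ under $\pr^x$, we get $\pr^x(\Gamma) = 0$.
\end{proof}

\subsection{Representation of harmonic functions}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Combine Proposition~\ref{prop:T}, Corollary~\ref{cor:singular} and Proposition~\ref{prop:repr}. For the last statement, choose $\mu$ equivalent to the restriction of the given $\sigma$-finite measure to $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aniso}, and of the sufficiency of~\ref{it:a} in Theorem~\ref{thm:iso}]
In both cases condition~(T) is satisfied and transition densities exist. Condition~\ref{it:c} is given by Corollary~\ref{cor:singular}. We apply Proposition~\ref{prop:repr} with $\mu$ and $g$ equivalent to the Lebesgue measure on $D$ and on $\R^d$, respectively. To obtain~\eqref{eq:poisson}, it remains to prove that $Z$ is constant on $\{\tau_D = \infty\}$.

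Let $Z_\infty = Z \circ \theta_t$ if $\tau_D \circ \theta_t = \infty$ for some $t$, and let $Z_\infty = 0$ otherwise. This definition does not depend on the choice of $t$, and $Z_\infty$ is invariant under all shifts. The bounded function $\gamma(x) = \ex^x Z_\infty$ thus satisfies $\gamma = P_1 \gamma$. Since $P_1$ has a density, $\gamma$ is continuous, and by the Choquet--Deny theorem it is constant. Hence, $\pr^x$-almost surely,
\begin{equation*}
 Z_\infty = \lim_{n \to \infty} \ex^x(Z_\infty \mid \filt_n) = \lim_{n \to \infty} \gamma(X_n) = \gamma .
\end{equation*}
On $\{\tau_D = \infty\}$ we have $Z = Z_\infty$, which completes the proof.
\end{proof}

\begin{proof}[Proof of the necessity of~\ref{it:a} in Theorem~\ref{thm:iso}]
Suppose that the Gaussian component is non-zero. Let $W_\pm = \{x \in B_R : \pm x_d > 0\}$ and $x_\pm = (0, \ldots, 0, \pm 1)$. By~\ref{k:creep} and quasi-left continuity, for $R$ large enough the process started at $x_+$ creeps out of $W_+$ through the hyperplane $\{x_d = 0\}$ with positive probability. Let $\omega \ne 0$ be the corresponding part of the creeping measure. By reflection, the same measure is obtained for $W_-$ and $x_-$, and so~\ref{it:c} fails.

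Let $D = W_+ \cup W_-$, and let $\Lambda$ be the event that $C_D$ occurs and $X_t \in W_+$ for all $t < \tau_D$ sufficiently close to $\tau_D$. By the strong Markov property, $f(x) = \pr^x(\Lambda)$ is harmonic in $D$, and $f(X(\tau_n)) \to \ind_\Lambda$ almost surely on $C_D$.

If~\eqref{eq:poisson} were true, then on $\{\tau_n < \tau_D\}$ we would have $f(X(\tau_n)) = \ex^x(\varphi(X(\tau_D)) \mid \filt_{\tau_n})$, which converges to $\varphi(X(\tau_D))$. Hence $\varphi(X(\tau_D)) = \ind_\Lambda$ would hold $\pr^x$-almost surely on $C_D$. For $x = x_+$ this means that $\varphi = 1$ almost everywhere with respect to $\omega$, while for $x = x_-$ it means that $\varphi = 0$ almost everywhere with respect to $\omega$. Thus~\ref{it:b} fails too.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{exmp}\label{ex:irr}
The pure-jump process with L\'evy density $|z|^{-d} \ind_{B_1}(z)$ does not satisfy the scale-invariant Harnack inequality (Example~5.5 in~\cite{GK}). Theorem~\ref{thm:iso} nevertheless provides the Poisson representation in every open set. For $d \ge 2$ it does so also when the L\'evy measure is spread uniformly over a sequence of spheres, with arbitrary radii $r_n \to 0$ and masses $\lambda_n$ such that $\sum_n \lambda_n = \infty$ and $\sum_n \lambda_n r_n^2 < \infty$.
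\end{exmp}

\begin{exmp}\label{ex:gauss}
Consider the pure-jump process with L\'evy density $|z|^{-d - 2} (\log |z|)^{-2} \ind_{B_{1/2}}(z)$. Its truncated second moment is slowly varying at zero, so the rescaled process converges to the Brownian motion at small scales. Conditions~\ref{it:b} and~\ref{it:c} of Theorem~\ref{thm:iso} hold for this process, although they fail for its scaling limit.
\end{exmp}

\begin{exmp}\label{ex:cyl}
Let $X_t$ be a process in $\R^2$ with independent symmetric $\alpha$-stable coordinates, $\alpha < 2$. The Harnack inequality fails for $X_t$ (see~\cite{BC}), but Theorem~\ref{thm:aniso} applies.

Let $D$ be the union of the open quadrants $D_+ = (0, \infty)^2$ and $D_- = -D_+$, and let $f_\pm(x) = \pr^x(X(\tau_{D \cap B_1}) \in D_\pm)$. These functions are regular harmonic in $D \cap B_1$ and vanish in $B_1 \setminus D$. The coordinates never jump simultaneously, so in $D \cap B_1$ the ratio $f_+ / (f_+ + f_-)$ is the indicator function of $D_+$. Hence the boundary Harnack inequality fails, and ratios of harmonic functions need not have limits at every boundary point.
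\end{exmp}

\begin{exmp}\label{ex:walsh}
Let $Y_t$ be Walsh's Brownian motion on the union $E$ of $N$ half-lines with common endpoint $0$, and let $D = E \setminus \{0\}$. The indicator functions of the open half-lines are $N$ linearly independent bounded harmonic functions for $Y_t$ in $D$. If $S_t$ is $\alpha$-stable with $1/2 < \alpha < 1$, then $X_t = Y(S_t)$ still hits $0$ almost surely. By Theorem~\ref{thm:sub}, every bounded function harmonic for $X_t$ in $D$ is constant in $D$.

The same theorem applies, in an arbitrary open set with finite exit time, when $Y_t$ is generated by a uniformly elliptic divergence form operator with measurable coefficients, or when it is the space-time Brownian motion.
\end{exmp}

\appendix

\section{Convolutions of spherical measures}\label{sec:app}

The smoothing effect of convolving spherical measures is classical. We need a bound which is uniform in the radii, and we obtain it by the integration by parts argument familiar from Malliavin calculus.

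\begin{lem}\label{lem:spheres}
Let $d \ge 2$, let $\zeta_1, \ldots, \zeta_6$ be independent and uniformly distributed on the unit sphere in $\R^d$, and let $r_1, \ldots, r_6 \ge r > 0$. Then the gradient of the distribution of $\zeta = r_1 \zeta_1 + \ldots + r_6 \zeta_6$ is a measure of total variation at most $c(d) / r$.
\end{lem}

\begin{proof}
Let $\Pi_i$ be the orthogonal projection onto $\zeta_i^\perp$, let $H = \Pi_1 + \ldots + \Pi_6$, and let $\lambda \in [0, 6]$ be the least eigenvalue of $H$. If $\lambda \le s$, then there is a unit vector $v$ such that $1 - (\zeta_i \cdot v)^2 \le s$ for all $i$. In this case each $\zeta_i$ is within distance $\sqrt{2 s}$ of $v$ or $-v$, and hence within distance $2 \sqrt{2 s}$ of $\zeta_1$ or $-\zeta_1$. It follows that $\pr(\lambda \le s) \le c(d) s^{5 (d - 1) / 2}$. Since $5 (d - 1) / 2 > 2$, we have $\ex \lambda^{-2} \le c(d)$.

Let $f$ be smooth and compactly supported, let $w$ be a unit vector, and let $\eps > 0$. As a function of $\zeta_i$, the field $T_i = \Pi_i (H + \eps)^{-1} w$ is smooth and tangent to the sphere, and its surface divergence is bounded by $c(d) \lambda^{-2}$. The surface gradient of $f(\zeta)$ with respect to $\zeta_i$ is $r_i \Pi_i \nabla f(\zeta)$. Integrating by parts on each of the six spheres, we obtain
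\begin{equation*}
 \bigl| \ex \bigl( \nabla f(\zeta) \cdot H (H + \eps)^{-1} w \bigr) \bigr| = \biggl| \sum_{i = 1}^6 \frac{1}{r_i} \, \ex \bigl( f(\zeta) \operatorname{div}_{\zeta_i} T_i \bigr) \biggr| \le \frac{c(d)}{r} \, \|f\|_\infty .
\end{equation*}
As $\eps \to 0^+$, the left-hand side converges to $|\ex (\nabla f(\zeta) \cdot w)|$, and the lemma follows.
\end{proof}

\end{document}
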